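\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it
Proof}.}{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\Str}{\mathbf{Str}\,}
\newcommand{\Tr}{\mathbf{Tr}\,}

\title{Flat tori and Atiyah-Singer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the local index theorem for the Dirac operator of a spin
manifold without rescaling, Mehler's formula, invariant theory or
probability. A count of weights reduces the index density to a heat
coefficient of a line bundle over a flat torus, and this coefficient
is read off from the McKean-Singer formula on the torus.
\end{abstract}

\tableofcontents

\section{Introduction}

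This paper gives an elementary proof of the local Atiyah-Singer index
theorem. The theorem answers a question that goes back to
McKean-Singer \cite{MS}, and is due to Patodi \cite{Pat}, Gilkey
\cite{Gi} and Atiyah-Bott-Patodi \cite{ABP}. Direct proofs for the
Dirac operator were found by Getzler \cite{Get}, Berline-Vergne
\cite{BV} and Yu \cite{Yu}, and probabilistic ones by Bismut \cite{Bi}
and Baudoin \cite{Bau}.

The shortest proofs we know are the variants of Getzler's argument,
see Chapter 4 of \cite{BGV}, Chapter 12 of \cite{Roe}, \cite{Po} and
\cite{LH}. Once the small time behavior of heat kernels is available,
they have three steps. The spin connection is expanded in the radial
gauge. Operators and kernels are then rescaled, or filtered, and the
leading part of the heat kernel is shown to be the heat kernel of a
harmonic oscillator whose coefficients are differential forms.
Finally, the heat equation of this oscillator is solved by Mehler's
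formula.

\medskip

In the proof below there is no limit operator and no oscillator to
solve. All we need to know about small times is that the diagonal heat
coefficients are universal homogeneous polynomials. This is less than
the transport equations or the symbolic calculus used in the above
proofs, and we derive it from Taylor's formula and the maximum
principle. The function $x/\sinh x$ is then supplied by the
McKean-Singer formula, which the heat equation method already uses to
reach the index.

\medskip

Here is the argument, in dimension $d=2n$. The index density is the
supertrace of a polynomial of weight $2n$ in the derivatives, at a
point, of the metric, the scalar curvature and the spin connection
$\omega$. Choose the frame so that $\omega$ vanishes at this point.
The only variables that are not scalars are then the derivatives of
$\omega$, which have weight at least $2$, and a nonzero supertrace
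requires $n$ of them. So only products of $n$ first derivatives of
$\omega$ contribute, and their factors commute under the supertrace.
It is therefore enough to know the polynomial for a flat metric and a
line bundle with constant curvature $F$. On a torus, the McKean-Singer
formula says that the heat trace $Z(t)$ of such a bundle satisfies
\[
Z(t) \prod_{j=1}^n \sinh \frac{t\lambda_j}{2}=\text{constant},
\]
where the $\pm \lambda_j$ are the eigenvalues of $F$. Dividing by the
product gives the $A$-genus.

\medskip

Several of these ideas are borrowed. Counting weights in universal
polynomials, and determining what remains on examples, is the method
of \cite{Gi} and \cite{ABP}, where it is combined with invariant
theory and computations of characteristic numbers. Comparing the
number of Clifford factors with the power of $t$ is the mechanism of
the cancellations in \cite{Pat}, \cite{Get}, \cite{Yu} and \cite{Bau}.
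The reduction of the spin connection to a constant electromagnetic
field appears, for Feynman diagrams, in Alvarez-Gaum\'e and Witten
\cite{AW}, and the parallel between Getzler's grading and powers of a
line bundle is the subject of \cite{LH}. The pairing of the energy
levels of a spinor in a magnetic field is classical, see \cite{AC}.
Our contribution is to put these ideas together so that neither a
classification of invariants nor a model heat kernel is needed. We
have not found this argument in the literature.

\medskip

Section 2 constructs approximate solutions of heat equations on
$\mathbb{R}^d$. Section 3 deduces the homogeneity of the heat
coefficients. The results of these two sections are known, and a
reader familiar with Theorem \ref{expansion} can go directly to
Section 4, which contains the proof of the index theorem and ends with
the twisted case. Apart from the maximum principle, the results quoted
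without proof are the existence of the heat kernel and the standard
formulas (\ref{str0}), (\ref{spin}), (\ref{lich}) and (\ref{ms}).

\section{Dyson series}

The construction of this section is a form of the Dyson-Taylor
expansion, for which we refer to \cite{CCMN}. For $t>0$ and
$x \in \mathbb{R}^d$, let
\[
\gamma(t,x)=\frac{e^{-\frac{|x|^2}{2t}}}{(2\pi t)^{d/2}}, \qquad
\mathcal{L}_0=\frac{1}{2}\sum_{j=1}^d \partial_j^2 .
\]
The functions $t^p \partial^\beta \gamma$, where $p \ge 0$ is an
integer and $\beta$ a multi-index, are linearly independent, as one
sees by Fourier transform in $x$. For $m \in \mathbb{Z}$, let
$\mathcal{G}_m$ be the space of finite linear combinations, with
constant square matrices as coefficients, of those for which
$2p-|\beta|=m$. Define a linear map $J$ by
\[
J\left(t^p \partial^\beta \gamma\right)
=\frac{t^{p+1}}{p+1}\,\partial^\beta \gamma ,
\]
so that $(\partial_t-\mathcal{L}_0)Ju=u$. We have
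\begin{equation}\label{grading}
\partial_j \mathcal{G}_m \subset \mathcal{G}_{m-1}, \qquad
x_j \mathcal{G}_m \subset \mathcal{G}_{m+1}, \qquad
J \mathcal{G}_m \subset \mathcal{G}_{m+2},
\end{equation}
the second inclusion being obtained by applying $\partial^\beta$ to
the identity $x_j\gamma=-t\,\partial_j\gamma$. If
$u \in \mathcal{G}_m$, then $u(t,x)=t^{\frac{m-d}{2}}u(1,x/\sqrt{t})$,
and $u(1,\cdot)$ is a Schwartz function with the same parity as $m$.
In particular, for $q \ge 0$,
\begin{equation}\label{size}
\sup_x |x|^q \, \|u(t,x)\| =O\left(t^{\frac{m+q-d}{2}}\right), \qquad
\int_{\mathbb{R}^d} \|u(t,x)\|\,dx=O\left(t^{\frac{m}{2}}\right).
\end{equation}

Let now $\mathcal{L}=\sum_{|\beta| \le 2} \ell_\beta(x)\partial^\beta$
have smooth matrix coefficients on a closed ball $B$ centered at $0$,
and assume that its second order part at $0$ is $\mathcal{L}_0$. We
group the terms of its Taylor series into the operators
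\[
\mathcal{L}_k=\sum_{|\alpha|-|\beta|=k-2}
\frac{\partial^\alpha \ell_\beta(0)}{\alpha!}\, x^\alpha \partial^\beta,
\qquad k \ge 0,
\]
and we define
\begin{equation}\label{dyson}
u_0=\gamma\,\mathbf{Id}, \qquad
u_m=J\sum_{k=1}^m \mathcal{L}_k u_{m-k}, \quad m \ge 1.
\end{equation}
By (\ref{grading}), $u_m \in \mathcal{G}_m$. Fix a smooth function
$\chi$, supported in the interior of $B$ and equal to $1$ near $0$.

\begin{theorem}\label{approx}
For $N \ge 0$, uniformly on $B$,
\[
(\partial_t-\mathcal{L})\Big(\chi \sum_{m=0}^N u_m\Big)
=O\left(t^{\frac{N-1-d}{2}}\right), \qquad 0<t\le 1.
\]
\end{theorem}

\begin{proof}
The terms in which $\chi$ is differentiated vanish near $0$, so by
(\ref{size}) they are smaller than any power of $t$. Next,
(\ref{dyson}) gives $\partial_t u_m=\sum_{k=0}^m \mathcal{L}_k u_{m-k}$,
hence
\[
(\partial_t-\mathcal{L})\sum_{m=0}^N u_m
=-\sum_{m=0}^N (\mathcal{L}-\mathcal{L}_0-\cdots-\mathcal{L}_{N-m})u_m .
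\]
By Taylor's formula, the coefficient of $\partial^\beta$ in the
operator applied to $u_m$ is $O(|x|^q)$, with
$q=\max(N-m-1+|\beta|,0)$. It remains to apply (\ref{size}) to
$\partial^\beta u_m \in \mathcal{G}_{m-|\beta|}$.
\end{proof}

\section{Expansion of heat kernels on vector bundles}

Let $\mathcal{E}$ be a Hermitian vector bundle with a unitary
connection $\nabla$ over a compact Riemannian manifold $\mathbb{M}$ of
dimension $d$, without boundary. Let $V$ be a smooth Hermitian section
of $\mathbf{End}(\mathcal{E})$, and
\[
\mathcal{L}=-\frac{1}{2}\left(\nabla^*\nabla+V\right), \qquad
\mathbf{P}_t=e^{t\mathcal{L}} .
\]
By the spectral theorem and elliptic regularity (see \cite{Roe}), for
a smooth section $f$, $\mathbf{P}_t f$ is the smooth solution of
$\partial_t f_t=\mathcal{L}f_t$, $f_0=f$. For $t>0$, $\mathbf{P}_t$
has a kernel $p_t(x,y)$ with respect to the Riemannian measure, which
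is smooth in $(t,x,y)$, and
$\Tr \mathbf{P}_t=\int_{\mathbb{M}} \Tr p_t(x,x)\,dx$.

Let $x_0 \in \mathbb{M}$. Choose any coordinates, ranging over a ball
$B$, such that $x_0=0$ and $g_{jl}(0)=\delta_{jl}$, and any unitary
trivialization of $\mathcal{E}$ over $B$. Write
$\nabla_j=\partial_j+\omega_j$, and let
$\Delta=\sum g^{jl}\partial_j\partial_l+\sum b^j\partial_j$ be the
Laplace-Beltrami operator. Then
\begin{equation}\label{local}
2\mathcal{L}=\sum_{j,l} g^{jl}(\partial_j+\omega_j)(\partial_l+\omega_l)
+\sum_j b^j(\partial_j+\omega_j)-V .
\end{equation}
We call \emph{jets} the following quantities, and give each of them a
positive \emph{weight}:
\[
\begin{array}{c|cccc}
\text{jet} & \partial^\alpha g^{jl}(0),\ \alpha \neq 0
& \partial^\alpha b^j(0) & \partial^\alpha \omega_j(0)
& \partial^\alpha V(0) \\ \hline
\text{weight} & |\alpha| & |\alpha|+1 & |\alpha|+1 & |\alpha|+2
\end{array}
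\]
The weight of a product is the sum of the weights of its factors. The
next statement goes back to Seeley \cite{See}, see also \cite{Gi} and
\cite{ABP}.

\begin{theorem}\label{expansion}
There are non commutative polynomials $a_0=1,a_1,a_2,\dots$ in the
jets, with $a_k$ homogeneous of weight $2k$, such that for every
$K \ge 0$,
\[
(2\pi t)^{d/2}\,p_t(x_0,x_0)=\sum_{k=0}^K t^k a_k+O\left(t^{K+1}\right),
\qquad 0<t\le 1 .
\]
The coefficients of these polynomials depend only on $d$, and in
particular not on the rank of $\mathcal{E}$. The constant in the
remainder depends only on $K$, $B$, $\sup_{\mathbb{M}}\|V\|$ and
bounds on $B$ for $g^{jl},b^j,\omega_j,V$ and finitely many of their
derivatives.
\end{theorem}

\begin{proof}
Let $\kappa=\sup_{\mathbb{M}}\|V\|$. If $f_t=\mathbf{P}_t f$, then
\[
\Big(\partial_t-\frac{1}{2}\Delta\Big)|f_t|^2
=-|\nabla f_t|^2-\langle Vf_t,f_t\rangle \le \kappa |f_t|^2 ,
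\]
so that, by the maximum principle,
$\|\mathbf{P}_t f\|_\infty \le e^{\kappa t/2}\|f\|_\infty$.

It is enough to treat the case $2K \ge d$. Let $N=2K+1$, let
$v \in \mathcal{E}_{x_0}$ be a unit vector, and consider the section
$\phi_t=\chi\sum_{m \le N}u_m(t,\cdot)v$ of $\mathcal{E}$. By the
preceding bound and Theorem \ref{approx}, uniformly on $\mathbb{M}$
and in $0<\varepsilon<t$,
\[
\phi_t-\mathbf{P}_{t-\varepsilon}\phi_\varepsilon
=\int_\varepsilon^t \mathbf{P}_{t-\tau}
(\partial_\tau-\mathcal{L})\phi_\tau\,d\tau
=O\left(t^{K+1-\frac{d}{2}}\right),
\]
and the constant involves only the quantities listed in the statement.
When $\varepsilon \to 0$, $\gamma(\varepsilon,\cdot)$ is an
approximate identity, while $u_m(\varepsilon,\cdot) \to 0$ in $L^1$
for $m \ge 1$, by (\ref{size}). Since the Riemannian density is $1$ at
$0$, it follows that
$(\mathbf{P}_{t-\varepsilon}\phi_\varepsilon)(x_0) \to p_t(x_0,x_0)v$.
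As $u_m(t,0)=0$ for odd $m$, we obtain the expansion, with
\[
a_k=(2\pi)^{d/2}\,u_{2k}(1,0).
\]

Finally, (\ref{local}) and the Leibniz rule show that
$\partial^\alpha \ell_\beta(0)$ is a universal polynomial in the jets,
homogeneous of weight $|\alpha|-|\beta|+2$. Thus the coefficients of
$\mathcal{L}_k$ have weight $k$. Since $J$, $x_j$ and $\partial_j$
commute with constant matrices, induction in (\ref{dyson}) shows that
the coefficients of $u_m$ are universal polynomials of weight $m$.
\end{proof}

\section{The local index theorem for the spin Dirac operator}

For a skew-symmetric $d \times d$ matrix $F$ with commuting entries,
consider the power series
\[
A(F)=\det\left(\frac{F/2}{\sinh (F/2)}\right)^{\frac{1}{2}}
=\sum_{k \ge 0}A_k(F),
\]
where $A_0=1$ and $A_k$ is a homogeneous polynomial of degree $k$ in
the entries of $F$. We shall prove the following theorem of Atiyah and
Singer \cite{AS} in its local form, which is Theorem \ref{main} below.

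\begin{theorem}\label{global}
Let $\mathbf{D}$ be the Dirac operator on the spin bundle
$\mathcal{S}=\mathcal{S}^+\oplus\mathcal{S}^-$ of a compact spin
manifold $\mathbb{M}$ of dimension $d=2n$. The index of
$\mathbf{D}:\Gamma(\mathbb{M},\mathcal{S}^+)\to
\Gamma(\mathbb{M},\mathcal{S}^-)$ is
\[
\mathbf{ind}(\mathbf{D})=\left(\frac{1}{2i\pi}\right)^{n}
\int_{\mathbb{M}}[A(\mathbb{M})]_d .
\]
Here $[A(\mathbb{M})]_d=A_n(\Omega)$ is the part of degree $d$ of the
form $A(\mathbb{M})=A(\Omega)$, where, in a local orthonormal frame
and with $R$ the Riemannian curvature,
\[
\Omega_{jl}=\sum_{\mu<\nu}\langle R(e_\mu,e_\nu)e_j,e_l\rangle\,
e_\mu^*\wedge e_\nu^* .
\]
\end{theorem}

We begin with the facts on spinors that we need, all of which are in
Chapter 3 of \cite{BGV}. The spinor module $S$ of $\mathbb{R}^d$ is a
Hermitian space of dimension $2^n$. An oriented orthonormal basis
$e_1^*,\dots,e_d^*$ acts on it by skew-Hermitian matrices
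$c_1,\dots,c_d$ such that $c_jc_l+c_lc_j=-2\delta_{jl}$. The spaces
$S^\pm$ are the $\pm 1$ eigenspaces of $\Gamma=i^n c_1\cdots c_d$, and
$\Str a=\Tr(\Gamma a)$. For $j_1<\cdots<j_r$,
\begin{equation}\label{str0}
\Str (c_{j_1}\cdots c_{j_r})=0 \quad\text{if } 0\le r<d, \qquad
\Str (c_1\cdots c_d)=\left(\frac{2}{i}\right)^n .
\end{equation}
We let two-forms act by $c(e_j^*\wedge e_l^*)=c_jc_l$, $j \neq l$.
Neither this action nor $\Gamma$ depends on the oriented orthonormal
basis. If $\xi_1,\dots,\xi_r$ are two-forms and $0\le r \le n$, then
(\ref{str0}) gives, by multilinearity,
\begin{equation}\label{str}
\Str\big(c(\xi_1)\cdots c(\xi_r)\big)\,e_1^*\wedge\cdots\wedge e_d^*
=\begin{cases}
0, & r<n,\\
(2/i)^n\,\xi_1\wedge\cdots\wedge\xi_n, & r=n.
\end{cases}
\end{equation}

On $\mathbb{M}$, an oriented orthonormal frame $e_1,\dots,e_d$ over a
coordinate ball, lifted to the spin structure, identifies the fibers
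of $\mathcal{S}$ with $S$. The connection of $\mathcal{S}$ is then
given by
\begin{equation}\label{spin}
\omega_l=\frac{1}{2}\sum_{\mu<\nu}
\langle\nabla_{\partial_l}e_\mu,e_\nu\rangle\,c_\mu c_\nu ,
\end{equation}
and $\mathbf{D}=\sum_j c_j\nabla_{e_j}$ satisfies the Lichnerowicz
formula (Theorem 3.52 in \cite{BGV})
\begin{equation}\label{lich}
\mathbf{D}^2=\nabla^*\nabla+\frac{s}{4},
\end{equation}
with $s$ the scalar curvature. Lastly, if $p_t$ is the kernel of
$e^{-t\mathbf{D}^2/2}$ and $dx$ the Riemannian volume form, the
McKean-Singer formula (Theorem 3.50 in \cite{BGV}) reads
\begin{equation}\label{ms}
\mathbf{ind}(\mathbf{D})=\Str e^{-t\mathbf{D}^2/2}
=\int_{\mathbb{M}}\Str p_t(x,x)\,dx, \qquad t>0 .
\end{equation}
It expresses that $\mathbf{D}$ exchanges the even and odd parts of
each eigenspace of $\mathbf{D}^2$ with nonzero eigenvalue, and it also
holds when $\mathbf{D}$ is twisted by a Hermitian bundle with a
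unitary connection.

\medskip

We first apply (\ref{ms}) to a torus. Let $Q_k(X)$ be the ordinary
polynomial obtained from $a_k$ by replacing the jets
$\partial_j\omega_l(0)$ by commuting variables $X_{jl}$,
$1\le j,l\le d$, and all the other jets by $0$.

\begin{proposition}\label{torus}
For every $k \ge 0$, $Q_k(X)=A_k(X-X^T)$.
\end{proposition}

\begin{proof}
Put $F=X-X^T$. We may assume that the entries of $X$ are in
$2i\pi\mathbb{Z}$ and that $\det F \neq 0$. Indeed, the polynomial
$(Q_k(X)-A_k(F))\det F$ will then vanish on
$(2i\pi\mathbb{Z})^{d\times d}$, hence identically, and $\det F$ is
not the zero polynomial because $d$ is even.

On functions $f:\mathbb{R}^d\to\mathbb{C}$, consider the operators
\[
\nabla_l=\partial_l+\sum_j X_{jl}x_j, \qquad
(T_yf)(x)=e^{\sum_{j,l}y_jX_{jl}x_l}f(x+y), \quad y \in \mathbb{R}^d.
\]
They satisfy $[\nabla_j,\nabla_l]=F_{jl}$ and
$T_y\nabla_l=\nabla_lT_y$. Moreover $T_yT_z=T_{y+z}$ for
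$y,z\in\mathbb{Z}^d$. The functions fixed by this action of
$\mathbb{Z}^d$ are therefore the sections of a Hermitian line bundle
$\mathcal{E}$ over $\mathbb{R}^d/\mathbb{Z}^d$, with unitary
connection $\nabla$. Around any point $y$, the map $f\mapsto T_yf$ is
a unitary trivialization centered at $y$ in which
$\omega_l=\sum_jX_{jl}x_j$. So Theorem \ref{expansion}, with $V=0$,
applies with the same jets and the same constant at every point.
Integrating over the torus, we find that
$Z(t)=\Tr e^{-t\nabla^*\nabla/2}$ satisfies, for every $K$,
\begin{equation}\label{Z}
(2\pi t)^nZ(t)=\sum_{k=0}^Kt^kQ_k(X)+O\left(t^{K+1}\right).
\end{equation}

The Dirac operator $\sum_l c_l\nabla_l$ of $S\otimes\mathcal{E}$ has
square $\nabla^*\nabla+c(F)$, where $c(F)=\sum_{j<l}F_{jl}c_jc_l$.
These two terms act on different factors of
$S\otimes L^2(\mathcal{E})$. Hence, by (\ref{ms}),
\[
Z(t)\,\Str e^{-tc(F)/2} \quad\text{does not depend on } t.
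\]
In a suitable oriented orthonormal basis,
$c(F)=\sum_{j=1}^n\lambda_j\,ic_{2j-1}c_{2j}$, where the
$\pm\lambda_j$ are the eigenvalues of $F$, which are real and nonzero.
The matrices $ic_{2j-1}c_{2j}$ commute and have square $1$, so by
(\ref{str0}),
\[
\Str e^{-tc(F)/2}
=\Str\prod_{j=1}^n\Big(\cosh\frac{t\lambda_j}{2}
-ic_{2j-1}c_{2j}\sinh\frac{t\lambda_j}{2}\Big)
=\prod_{j=1}^n\Big(-2\sinh\frac{t\lambda_j}{2}\Big).
\]
There is thus a constant $C$ such that, for small $t>0$,
\[
(2\pi t)^nZ(t)=C\prod_{j=1}^n\frac{t\lambda_j/2}{\sinh(t\lambda_j/2)}
=C\sum_{k\ge0}t^kA_k(F).
\]
Comparing with (\ref{Z}) gives first $C=Q_0=1$, and then
$Q_k(X)=A_k(F)$.
\end{proof}

The value of the index on the torus was not used in this proof. We
now return to the spin manifold $\mathbb{M}$ and to the kernel $p_t$
of $e^{-t\mathbf{D}^2/2}$.

\begin{theorem}\label{main}
Uniformly in $x \in \mathbb{M}$,
\[
\Str p_t(x,x)\,dx=\left(\frac{1}{2i\pi}\right)^{n}[A(\mathbb{M})]_d(x)
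+O(t), \qquad t\to0 .
\]
\end{theorem}

\begin{proof}
Let $x_0\in\mathbb{M}$. Choose coordinates centered at $x_0$ and an
oriented orthonormal frame such that $e_j=\partial_j$ and
$\nabla e_j=0$ at $x_0$. For instance, one can use the exponential map
and parallel transport along rays. These depend smoothly on a point of
the orthonormal frame bundle, which is compact. By (\ref{lich}) and
Theorem \ref{expansion} with $V=s/4$, we then have, uniformly in
$x_0$,
\begin{equation}\label{strexp}
\Str p_t(x_0,x_0)=\frac{1}{(2\pi t)^n}\sum_{k=0}^nt^k\,\Str a_k+O(t).
\end{equation}

The jets of $g^{jl}$, $b^j$ and $V$ are scalars. By (\ref{spin}),
$\omega_l(0)=0$, and each remaining jet $\partial^\alpha\omega_l(0)$,
$|\alpha|\ge1$, is of the form $c(\xi)$ and has weight at least $2$.
By (\ref{str}), a monomial with nonzero supertrace contains at least
$n$ of the latter jets. Its weight is therefore at least $2n$, with
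equality only if it consists of $n$ factors $\partial_j\omega_l(0)$
and nothing else. In particular $\Str a_k=0$ for $k<n$.

Write $\partial_j\omega_l(0)=c(\xi_{jl})$. Since two-forms commute,
(\ref{str}) and Proposition \ref{torus} give
\[
\Str a_n\,dx=\left(\frac{2}{i}\right)^nQ_n(\xi)
=\left(\frac{2}{i}\right)^nA_n(\xi-\xi^T).
\]
Differentiating (\ref{spin}) at $x_0$, we get
$\xi_{jl}=\frac12\sum_{\mu<\nu}
\langle\nabla_{\partial_j}\nabla_{\partial_l}e_\mu,e_\nu\rangle\,
e_\mu^*\wedge e_\nu^*$, so that, by the pair symmetry of $R$,
\[
\xi_{jl}-\xi_{lj}=\frac12\sum_{\mu<\nu}
\langle R(e_j,e_l)e_\mu,e_\nu\rangle\,e_\mu^*\wedge e_\nu^*
=\frac12\,\Omega_{jl}.
\]
Hence $\Str a_n\,dx=i^{-n}A_n(\Omega)$, and (\ref{strexp}) is the
required formula.
\end{proof}

Theorem \ref{global} follows by letting $t\to0$ in (\ref{ms}).

\medskip

To conclude, we observe that the same proof covers the Dirac operator
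twisted by a Hermitian bundle $\mathcal{W}$ with a unitary connection
of curvature $F^{\mathcal{W}}$. The connection matrix of $\mathcal{W}$
is added to (\ref{spin}), and the Lichnerowicz formula holds with
$V=s/4+c(F^{\mathcal{W}})$. Each jet is now the sum of an endomorphism
of $\mathcal{W}_{x_0}$ and of a term $c(\xi)$, where $\xi$ is a
two-form with values in $\mathbf{End}(\mathcal{W}_{x_0})$. Formula
(\ref{str}) holds for such forms, with a trace on the right hand side.
The only jets of weight at most $2$ that have a term $c(\xi)$ are
$\partial_j\omega_l(0)$ and $V(0)$, and the corresponding forms
$\xi_{jl}$ and $F^{\mathcal{W}}$ commute. As before, $\Str a_k=0$ for
$k<n$, and we only need $a_n$ for commuting values
$\partial_j\omega_l(0)=X_{jl}$ and $V(0)=v$, the other jets being $0$.
On the torus, a real constant potential $v$ multiplies $Z(t)$ by
$e^{-tv/2}$, so this polynomial is the part of degree $n$ of
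$A(X-X^T)e^{-v/2}$. Therefore, uniformly on $\mathbb{M}$,
\[
\Str p_t(x,x)\,dx=\left(\frac{1}{2i\pi}\right)^{n}
\left[A(\mathbb{M})\wedge\Tr e^{-F^{\mathcal{W}}}\right]_d(x)+O(t).
\]

\end{document}
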